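\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\pd}{\partial}

\title{Optimal shear for reaction enhancement by chemotaxis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Experiments on marine fertilization and numerical simulations indicate that chemotaxis works best in a moderate ambient shear. We prove this for a planar system in which a uniform suspension of cells is drawn to an immobile target by flux-limited chemotaxis and reacts with it, while a Couette flow carries both the cells and the signalling chemical. For weak reaction and large chemotactic coupling $\gamma$, we find the reaction half-time up to powers of $\log\gamma$. As the shear rate $A$ grows, the half-time first decreases like $A^{-1/3}$, and then increases like $A^{1/3}$ until the gain is lost. At the optimal shear the reaction is faster than in still fluid by a factor $\gamma^{1/6}$. The loss of efficiency sets in long before the flow can remove cells from the target. It is caused by the chemical plume, which intercepts approaching cells and leads them away.
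\end{abstract}

\section{Introduction}

\subsection{The background}

Many biological reactions begin with a search: sperm must find an egg, and immune cells must find an infection. The target usually helps by releasing a chemical whose gradient the cells follow. A quantitative theory of this effect was started by Kiselev and Ryzhik \cite{KR}, for a single density attracted to itself. Kiselev, Nazarov, Ryzhik and Yao \cite{KNRY} introduced a system with a mobile density and an immobile target, and bounded the time needed to consume half of the target for radial data in the plane. The one-dimensional case is treated in \cite{GK}. An, Kiselev and Yao \cite{AKY} put a limit on the speed of the cells and obtained upper bounds for the half-time without any symmetry. In these two-density models the fluid is at rest, and the chemical reaches equilibrium instantly.

In the sea, however, eggs and sperm meet in a flow, which on the scale of an egg is often modelled by a linear shear. Riffell and Zimmer \cite{RZ,ZR} found that fertilization is most successful at a small but nonzero shear rate. Simulations and physical models of chemotaxis in a sheared plume can be found in \cite{BC,LF}, and the second of these works also predicts an optimal flow rate. The closest mathematical work is by Gong, He and Kiselev \cite{GHK}, who studied the time a chemotactic Brownian particle in a shear flow needs to hit a target. They identified its limit as the amplitude of the flow tends to infinity, and observed numerically that it is smallest at an intermediate amplitude. As far as we know, the existence of an optimal shear has not been proved for any model of chemotactic search or reaction.

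Our goal is to prove that an optimal shear exists, to locate it, and to find how much it gains. We add a Couette flow to the model of \cite{AKY}, and let the chemical spread from the target at a finite rate. With $z=(x,y)\in\R^2$, the system is
\begin{equation}\label{dim}
\begin{aligned}
&\pd_t\rho_1+\tilde Ay\,\pd_x\rho_1-\kappa_1\Delta\rho_1+\nabla\cdot\Big(\rho_1\frac{\nabla c}{|\nabla c|}\tilde\Psi(|\nabla c|)\Big)=-\tilde\epsilon\rho_1\rho_2,\\
&\pd_tc+\tilde Ay\,\pd_xc-\kappa\Delta c=\tilde a\rho_2,\qquad \pd_t\rho_2=-\tilde\epsilon\rho_1\rho_2 .
\end{aligned}
\end{equation}
Here $\rho_1$ is the density of the cells, $\rho_2$ that of the target, and $c$ that of the chemical. The function $\tilde\Psi$ has slope $\tilde\chi$ near zero and is capped by a speed limit $\tilde v_0$. Initially the cells are uniformly distributed, there is no chemical, and the target has density at most $\theta$ and lies in a disk of radius $l$ about the origin.

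\subsection{Rescaling}

We measure length in units of $l$ and time in units of $l^2/\kappa$, and set
\[
H=\frac{\tilde\chi c}{\kappa},\quad \nu=\frac{\kappa_1}{\kappa},\quad A=\frac{\tilde Al^2}{\kappa},\quad \epsilon=\frac{\tilde\epsilon l^2}{\kappa},\quad v_0=\frac{\tilde v_0l}{\kappa},\quad \gamma=\frac{\tilde\chi\tilde a\theta l^2}{\kappa^2}.
\]
Then \eqref{dim} becomes
\begin{equation}\label{main}
\begin{aligned}
&\pd_t\rho_1+Ay\,\pd_x\rho_1-\nu\Delta\rho_1+\nabla\cdot(\rho_1b)=-\epsilon\rho_1\rho_2,\qquad b=\frac{\nabla H}{|\nabla H|}\Psi(|\nabla H|),\\
&\pd_tH+Ay\,\pd_xH-\Delta H=\gamma\rho_2/\theta,\qquad \pd_t\rho_2=-\epsilon\rho_1\rho_2 .
\end{aligned}
\end{equation}
We assume that $\Psi$ is smooth with bounded derivatives, $\Psi(p)=p$ for $p\le v_0/2$, and $v_0/2\le\Psi(p)\le v_0$ for $p\ge v_0/2$. The initial data are
\begin{equation}\label{ic}
\rho_1=\bar\rho>0,\quad H=0,\quad \rho_2=\theta\eta,\qquad \eta\in C_0^\infty(B_1),\quad 0\le\eta\le1,\quad \int\eta\ge1,
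\end{equation}
where $B_r$ is the disk of radius $r$ about the origin. The shape of the target is arbitrary. Since $|b|\le v_0$, and the substitution $x\mapsto x-Aty$ removes the shear, standard parabolic theory gives a global smooth solution that is bounded on finite time intervals.

\subsection{Main result}

The half-time $\tau$ is the time at which $\int\rho_2$ has dropped to half of its initial value. We will compare it with
\[
\tau_0=(\epsilon\bar\rho v_0^2)^{-1/2}.
\]
As in \cite{AKY}, we take $v_0\le1$ and $\gamma$ large. We also suppose that the reaction is weak:
\begin{equation}\label{weak}
\tau_0\ge(\gamma/v_0)^8,\qquad \epsilon\theta\tau_0\le1/\gamma .
\end{equation}
Both inequalities hold for all small $\epsilon$ when the other parameters are fixed.

We write $\lambda=\log\gamma$. The symbols $\lesssim$, $\gtrsim$, $\sim$ and the letters $c$, $C$, $K$ refer to constants that depend only on $\nu$. The notation $f\preceq g$ means $f\le\lambda^Cg$, and $f\approx g$ means $f\preceq g\preceq f$.

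\begin{thm}\label{thm:main}
Let $0<\nu\le1$, $0<v_0\le1$ and $\gamma\ge\gamma_0(\nu)$, and assume \eqref{ic} and \eqref{weak}. Let $0\le A\le(v_0/\gamma)^7$, and set $\alpha=A\tau_0$. Then the half-time of \eqref{main} satisfies
\begin{equation}\label{law}
\tau\approx\begin{cases}
\tau_0,&0\le\alpha\le1,\\
\tau_0\,\alpha^{-1/3},&1\le\alpha\le\gamma^{1/2},\\
\tau_0\,(\alpha/\gamma)^{1/3},&\gamma^{1/2}\le\alpha\le\gamma,
\end{cases}
\qquad\text{and}\qquad \tau\succeq\tau_0\quad\text{for }\alpha\ge\gamma .
\end{equation}
\end{thm}

By \eqref{weak}, all $\alpha\le\gamma$ are allowed. Thus the dependence of the half-time $\tau(A)$ on the shear is not monotone, and \eqref{law} immediately gives the following.

\begin{cor}
The infimum of $\tau(A)$ over $0\le A\le(v_0/\gamma)^7$ is $\approx\gamma^{-1/6}\tau(0)$. Every $A$ in this range for which $\tau(A)$ is at most twice the infimum satisfies
\[
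A\approx\gamma^{1/2}/\tau_0=v_0(\gamma\epsilon\bar\rho)^{1/2}.
\]
\end{cor}

\begin{remark}\label{heur}
Here is the origin of the exponents. Use units in which $A=1$. At time $t\gg1$ the chemical fills a plume of height $t^{1/2}$ and length $t^{3/2}$, with a crest along $y\sim x^{1/3}$. On the crest, the flow carries cells away from the target with speed $|x|^{1/3}$, and chemotaxis pulls them back with speed $\gamma|x|^{-5/3}$. These balance at $|x|\sim\gamma^{1/2}$. Up to time $\gamma^{1/3}$ the plume is shorter than this, and all the cells it reaches are captured. They come from an area $t^2$, against $t$ in still fluid. Later, a cell reached by the plume falls onto the crest, and is captured only if it lands in $|x|\lesssim\gamma^{1/2}$. The captured area is then only $\gamma^{1/2}t^{1/2}$, until the plume becomes too faint at $t\sim\gamma$. In the original units the captured cells occupy a disk of radius $1/v_0$. So if $\cA(t)$ is the captured area, the half-time solves $\epsilon\bar\rho v_0^2\,\tau\cA(\tau)\sim1$.
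\end{remark}

\begin{remark}
We have not tried to optimize the powers of $\log\gamma$ or the threshold $\gamma_0$. For $\alpha\ge\gamma$ we prove only that shear gives no gain, up to logarithms. The bound on $A$, which does not depend on $\epsilon$, says that the flow is weak on the scale of the target and of the captured cloud. Stronger flows, which can tear the cloud off the target, are not treated here.
\end{remark}

Without chemotaxis we would have $\rho_1\le\bar\rho$, and hence $\tau\ge(\log2)/(\epsilon\bar\rho)\sim v_0^2\tau_0^2$, whatever the flow. So shear alone cannot speed up the reaction beyond this bound, and the gain in \eqref{law} comes from the two mechanisms acting together.

The main difficulty is the rising part of the curve \eqref{law}. The transport estimates of \cite{KNRY,AKY} compare the cells with a radial Fokker--Planck equation, while here we must show that a strong attracting field misses most of the cells it acts on. We do so by following a captured cell backwards in time, and comparing its fall through the plume with a process that is invariant under horizontal translations. The last step, in which Harnack's inequality on the scale $1/v_0$ turns captured mass into a reaction rate, follows the idea of \cite{AKY}.

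\section{Transport: problem reformulation}

Let $n=\gamma\rho_2/\theta$. For $t\le\tau$,
\begin{equation}\label{source}
n\ge0,\qquad \operatorname{supp}n\subset B_1,\qquad \gamma/2\le\int n\,dz\le\pi\gamma .
\end{equation}
We freeze $n$ after time $\tau$, so that \eqref{source} holds at all times, and define $H$ and $b$ accordingly. Nothing else about $n$ is used before Section \ref{sec:react}. The shear and the conditions \eqref{source} are invariant under $z\mapsto-z$, so each estimate below has a reflected version.

The path $Z=(x,y)$ of a cell solves
\[
dZ=\big((Ay,0)+b(Z,t)\big)dt+dN,\qquad \text{with generator}\quad \cL=Ay\,\pd_x+b\cdot\nabla+\nu\Delta,
\]
where $N$ is $\sqrt{2\nu}$ times a standard planar Brownian motion. Let $\PP$ be the measure on paths obtained by distributing $Z_0$ according to Lebesgue measure. The density $\rho$ of $Z_t$ under $\PP$ solves the first equation of \eqref{main} without reaction, and $\rho(\cdot,0)=1$. By the maximum principle,
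\begin{equation}\label{sandwich}
e^{-\epsilon\theta t}\bar\rho\rho\le\rho_1\le\bar\rho\rho\qquad\text{for }t\le\tau .
\end{equation}

Let $R=C_0\gamma/v_0$ with a large constant $C_0$, and let $t_*=\tau_0^{2/3}$. We define two versions of the captured area,
\[
\cA^+(t)=\PP\big(|Z_u|\le R\text{ for some }u\le t\big),\qquad
\cA^-(t)=\PP\big(|Z_u|\le R\text{ for some }u\in[t_*,t]\big).
\]
Most of the paper is devoted to the following result.

\begin{thm}\label{thm:area}
Under the assumptions of Theorem \ref{thm:main}, let $\Lambda(S)=1+\min\{S,(\gamma/S)^{1/2}\}$ and $t\ge2\gamma t_*$. Then $\cA^+(t)\preceq t\Lambda(At)$. If $At\le\gamma$, then also $\cA^-(t)\succeq t\Lambda(At)$.
\end{thm}

To compare processes we use a standard consequence of Girsanov's theorem.

\begin{lemma}\label{girs}
Let $P$ and $\tilde P$ be the laws of two diffusions with the same starting point and noise $N$, whose drifts differ by a bounded field $e$. Let $E$ be an event determined by the path up to a bounded stopping time $g$, on which $\int^g|e|^2du\le\lambda^{-3}$. Then $P(E)\le3\tilde P(E)+e^{-c\lambda^3}$.
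\end{lemma}

\begin{proof}
Up to time $g$ we have $dP/d\tilde P=\exp(M+\frac12\langle M\rangle)$, where $M$ is a $P$-martingale with $\langle M\rangle=\frac1{2\nu}\int^g|e|^2du$. On $E\cap\{M\le\frac12\}$ this density is at most $3$. The exponential martingale inequality gives $P(E\cap\{M>\frac12\})\le e^{-c\lambda^3}$. See \cite[Chapters IV and VIII]{RY} for both facts.
\end{proof}

\section{Estimates of $H$}

\subsection{General bounds}

The fundamental solution of the equation for $H$ is a Gaussian of Kolmogorov type \cite{Kol}. With $z'_s=(x'+Asy',y')$ and $\omega_s=(1+A^2s^2/12)^{1/2}$,
\begin{equation}\label{duh}
H(z,t)=\int_0^t\!\!\int G_s(z-z_s')\,n(z',t-s)\,dz'ds,\qquad G_s=\frac{e^{-Q_s}}{4\pi s\omega_s},
\end{equation}
\[
Q_s(z)=\frac{y^2}{4s}+\frac{(x-Asy/2)^2}{4s\omega_s^2}=a_sy^2-\beta_sxy+\frac{x^2}{4s\omega_s^2},\qquad \frac1{4s}\le a_s\le\frac1s,\quad \beta_s=\frac A{4\omega_s^2}.
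\]
We have $Q_s(z)\sim(y^2+x^2/\omega_s^2)/s$. For $z'\in B_1$,
\begin{equation}\label{shift}
Q_s(z'_s)\lesssim\frac1s,\qquad |\pd_yQ_s(z_s')|\lesssim\frac1s,\qquad |\pd_xQ_s(z_s')|\lesssim\frac1{s\omega_s}.
\end{equation}
The natural distance from the target is
\[
\ell=\ell(z)=|y|+\min\{|x|,|x/A|^{1/3}\}.
\]
Indeed, $Q_s\gtrsim\ell^2/s$ for $s\lesssim\ell^2$, and $Q_s\lesssim\ell^2/s$ for $s\gtrsim\ell^2$.

\begin{lemma}\label{gen}
Let $\ell\ge C$ and $\Omega=\omega_{\ell^2}$. There is a constant $c_1>0$ such that the following hold.
\begin{itemize}
\item[(a)] $|\pd_x^i\pd_y^jH|\lesssim\gamma\ell^{-i-j}\Omega^{-1-i}$ for $1\le i+j\le2$. If $A^{-1}\le\ell^2\le t$, then $H\sim\gamma/\Omega$.
\item[(b)] If $\ell^2\le Kt$ and $\ell\ge C_K$, then $-z\cdot\nabla H\ge c_K\gamma/\Omega$.
\item[(c)] If $\ell^2\le t$ and $|x|\le c_1|y|\omega_{y^2}$, then $-y\,\pd_yH\gtrsim\gamma/\Omega$.
\item[(d)] If $A^{-1}\le\ell^2\le t$, $x\ge0$ and $y\le c_1\ell$, then $\pd_yH\gtrsim\gamma/(\ell\Omega)$.
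\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{shift},
\begin{equation}\label{dG}
|\pd_x^i\pd_y^jG_s(z-z_s')|\lesssim s^{-1-(i+j)/2}\omega_s^{-1-i}e^{-c\ell^2/s}.
\end{equation}
Also $\omega_s\ge\Omega\min\{1,s/\ell^2\}$, and $G_s(z-z_s')\sim1/(\ell^2\Omega)$ for $s\sim\ell^2$. Integrating in $s$ gives (a).

For (b), note that $z\cdot\nabla Q_s(z-z_s')\ge Q_s(z)-Q_s(z_s')\ge Q_s(z)-C/s$. The first term, integrated over $s\in[\ell^2/2K,\ell^2/K]$, contributes $c_K\gamma/\Omega$ to $-z\cdot\nabla H$. The second contributes at most $C\gamma/(\ell^2\Omega)$.

For (c) and (d) we use $\pd_yQ_s(z-z_s')=2a_sy-\beta_sx+O(1/s)$. In (c) we have $\ell\sim|y|$, and we may take $y>0$. Since $\beta_s\le1/(s\omega_s)$, this derivative is at least $y/(8s)$ for $s\ge4c_1y^2$. The times $s\sim y^2$ contribute $c\gamma/\Omega$ to $-y\,\pd_yH$. By \eqref{dG}, the times $s\le4c_1y^2$ contribute a small fraction of this if $c_1$ is small. In (d), $\beta_sx+2a_s\max\{-y,0\}\gtrsim1/\ell$ for $s\sim\ell^2$, which contributes $c\gamma/(\ell\Omega)$ to $\pd_yH$. The terms of the opposite sign contribute at most $C\gamma(c_1\ell+C)/(\ell^2\Omega)$.
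\end{proof}

If $|z|\ge R$, then $\ell\ge\min\{R,A^{-1/2}\}=R$. By part (a), the speed limit is therefore not reached:
\begin{equation}\label{nolimit}
b=\nabla H\qquad\text{for }|z|\ge R .
\end{equation}

\subsection{The upper and lower sides of the plume}

When $A>0$, we will often multiply lengths by $\sqrt A$ and times by $A$, and say that we use \emph{shear units}. The shear rate becomes $1$. The function $H$, the total mass of its source, and $\nu$ are unchanged. The source is now supported in a disk of radius $\delta=\sqrt A\le\gamma^{-3}$, so the right sides in \eqref{shift} gain a factor $\delta$. We have $\ell\sim|y|+|x|^{1/3}$ when $\ell\ge1$. In this region $b=\nabla H$, and Lemma \ref{gen} holds with $\Omega\sim\ell^2$.

In shear units, define
\[
h(y,t)=\frac\gamma{y^2}\Big(1+\frac{y^2}t\Big)e^{-y^2/t},\qquad
\cC=\big\{(z,t):\ y\ge\lambda^3,\ |x|\le\lambda^{-7}y^3,\ h(y,t)\ge1\big\}.
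\]
The function $h$ is decreasing in $|y|$ and increasing in $t$. It satisfies $h\le\gamma/y^2$, and $h\sim\gamma/y^2$ for $y^2\le t$. In $\cC$ we have
\begin{equation}\label{hfacts}
y\le\lambda\sqrt t,\qquad y\le\sqrt\gamma,\qquad |\pd_y\log h|\lesssim\lambda^2/y,\qquad |\pd_t\log h|\lesssim\lambda^2/t .
\end{equation}

\begin{lemma}\label{cone}
In $\cC$,
\[
-\pd_yH\sim h/y,\qquad H\lesssim h,\qquad |\pd_xH|\lesssim\lambda^3h/y^3,\qquad |\pd_x\pd_yH|\lesssim\lambda^6h/y^4 .
\]
\end{lemma}

\begin{proof}
For $s\le y^2/\lambda^3$ we have $Q_s(z-z_s')\gtrsim\lambda^3$. These times contribute at most $C\gamma y^{-2-3i-j}e^{-c\lambda^3}$ to $\pd_x^i\pd_y^jH$, which is negligible because $h\ge\gamma y^{-2}e^{-\lambda^2}$.

For $s\ge y^2/\lambda^3$ we have $\omega_s\sim s$, $a_s=1/s+O(s^{-3})$ and $\beta_s\le3/s^2$. By the definition of $\cC$, at the point $z-z_s'$,
\[
Q_s=\frac{y^2}s+O(1),\qquad \pd_yQ_s\sim\frac ys,\qquad |\pd_xQ_s|\lesssim\frac{\lambda^3}{y^2}\,\frac ys,\qquad
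|\pd_xQ_s\,\pd_yQ_s|+\beta_s\lesssim\frac{\lambda^6}{y^3}\,\frac ys .
\]
It remains to note that $\gamma\int_0^tys^{-3}e^{-y^2/s}ds=h/y$ and $\gamma\int_0^ts^{-2}e^{-y^2/s}ds\le h$.
\end{proof}

\begin{lemma}\label{quad}
In shear units, if $x\le-1$ and $y\ge\max\{1,K\sqrt t\}$ with $K$ large, then
\[
\pd_xH\ge0\ge\pd_yH,\qquad 0\le\Delta H\lesssim|\nabla H|^2/H .
\]
\end{lemma}

\begin{proof}
At $z-z_s'$, both $\pd_yQ_s$ and $-\pd_xQ_s$ are nonnegative, and
\[
|\nabla Q_s|\sim p_s:=\frac ys+\frac{|x|}{\omega_s^2}\Big(1+\frac1s\Big),\qquad p_t\le p_s\le(t/s)^3p_t\quad\text{for }s\le t .
\]
This gives the signs of the derivatives, and $|\nabla H|\gtrsim p_tH$. Next, $\Delta G_s=(|\nabla Q_s|^2-\Delta Q_s)G_s$, and $0\le\Delta Q_s\le3/s\le|\nabla Q_s|^2$. Hence $\Delta H\ge0$, and $\Delta H$ is at most a constant times the integral \eqref{duh} with the extra weight $p_t^2(t/s)^6$. We have $Q_s(z-z'_s)\gtrsim(t/s)Q_t(z)$ for $s\le t$, and $Q_s(z-z'_s)\lesssim Q_t(z)$ for $t/2\le s\le t$. Also $Q_t(z)\ge1$. So for a large constant $C$, the part of the weighted integral with $s\le t/C$ is dominated by the part with $s\ge t/2$. Thus $\Delta H\lesssim p_t^2H$.
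\end{proof}

\section{Transport estimates}

In this section we prove Theorem \ref{thm:area}. Section \ref{sec:near} uses the original units, and the rest uses shear units.

\subsection{The reach of the signal and capture}\label{sec:near}

\begin{lemma}\label{crude}
For $t\ge1$ and fixed $m\ge1$, we have $\PP\big(\ell(Z_u)\le\lambda^m\sqrt t\text{ for some }u\le t\big)\preceq t\omega_t$.
\end{lemma}

\begin{proof}
The set $\{\ell\le\lambda^m\sqrt t\}$ lies in the box $\{|y|\le M\sqrt t,\ |x|\le M\sqrt t\,\omega_t\}$ with $M=C\lambda^{3m}$. Outside the box, $Q_s(z-z_s')\gtrsim\lambda^2t/s$ for $s\le t$, so $|b|\le t^{-1/2}$ up to time $t$. Let $w=t^{-1/2}\sup_{u\le t}|N_u|$. A path that enters the box by time $t$ has $|y|\lesssim(M+w)\sqrt t$ until it does so. It therefore starts with $|x|\lesssim(M+w)\sqrt t\,\omega_t$. For fixed $N$, the possible starting points thus have area at most $C(M+w)^2t\omega_t$. Now average over $N$.
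\end{proof}

\begin{lemma}\label{capture}
Let $\ell_0\ge R$ and $\Omega_0=\omega_{\ell_0^2}$. Suppose that $\Omega_0^3\le\gamma/\lambda$ and $\ell_0^2\le t_0/\lambda$. A path with $\ell(Z_{t_0})\le\ell_0$ reaches $\bar B_R$ within time $\ell_0^2$ with probability at least $1/2$.
\end{lemma}

\begin{proof}
Choose $K$ so that $|Z_{t_0}|\le K\ell_0\Omega_0/4$, and let $K_1=2K/c_1$. Stop the path when it leaves the region $\{R<|z|<K\ell_0\Omega_0,\ |y|<K_1\ell_0\}$. In this region $\ell\lesssim\ell_0$ and $A|xy|\lesssim\Omega_0^2$. By \eqref{nolimit} and Lemma \ref{gen}(b),
\[
\cL|z|^2=4\nu+2Axy+2z\cdot\nabla H\le C\Omega_0^2-c\gamma/\Omega_0\le-c'\gamma/\Omega_0 .
\]
Hence the expected exit time is at most $C\ell_0^2\Omega_0^3/\gamma\le C\ell_0^2/\lambda$, and the path exits through $|z|=K\ell_0\Omega_0$ with probability at most $1/16$. By Lemma \ref{gen}(c), $\cL(|y|-K_1\ell_0/2)_+^2\le2\nu$ in the region. So it exits through $|y|=K_1\ell_0$ with probability at most $C/\lambda$.
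\end{proof}

\begin{lemma}\label{still}
If $t\ge2t_*$ and $At\le1$, then $\cA^-(t)\gtrsim t$.
\end{lemma}

\begin{proof}
For $s\le t$ and $|z|\ge C$ we have $Q_s(z)\ge Q_s(z_s')$, so $z\cdot b\le0$ there. Hence $\cL|z|^2\le C+A|z|^2$ everywhere. A path that starts in $B_{\sqrt t}$ is therefore in $B_{K\sqrt t}$ at time $t/2$ with probability at least $1/2$, for some $K$. After that time, Lemma \ref{gen}(b) gives $\cL|z|^2\le-c_K\gamma$ in the annulus $R<|z|<4K\sqrt t$. As in the previous proof, the path reaches $\bar B_R$ before time $t$ with conditional probability at least $1/2$.
\end{proof}

\subsection{The fall through the plume}

From now on we use shear units, and we set $h_*=\lambda^{20}$. We call the noise \emph{good} on an interval of length at most $2\gamma$ if
\[
|N_u-N_{u'}|\le\lambda\big(|u-u'|^{1/2}+\gamma^{-2}\big)
\]
for all $u,u'$ in it. A union bound over a grid of step $\gamma^{-4}$ shows that this fails with probability at most $e^{-c\lambda^2}$.

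The \emph{comparison process} is obtained from $Z$ by replacing $b$ with
\[
\tilde b(z,t)=\big(0,\pd_yH(0,y,t)\big).
\]
Its vertical motion and its horizontal increments do not depend on the starting value of $x$.

\begin{lemma}\label{fall}
Let the noise be good on $[u_0,u_1]$. Consider on this interval either a path of $Z$ that stays in $\cC$, or a path of the comparison process with $y\ge\lambda^3$ and $h\ge1$. Let $y_0,h_0$ be the values of $y,h$ at time $u_0$, and suppose that $h_0\ge\lambda^{10}$. Then $y\le1.1y_0$ and $h\gtrsim h_0$ on $[u_0,u_1]$, and
\begin{equation}\label{fallest}
u_1-u_0\lesssim y_0^2/h_0,\qquad |x(u_1)-x(u_0)|\lesssim\lambda^2+y_0^3/h_0 .
\end{equation}
If, in addition, the path stays in $\cC$ and satisfies $h\gtrsim h_*$, $y^3/h\ge\lambda^{18}$ and $|x|\lesssim y^3/h$, then
\begin{equation}\label{cost}
\int_{u_0}^{u_1}|b-\tilde b|^2du\lesssim\lambda^{-5}.
\end{equation}
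\end{lemma}

\begin{proof}
By Lemma \ref{cone}, the vertical drift is $-q$ with $q\sim h/y$. While $y_0/2\le y\le(1+\lambda^{-3})y_0$, we have $h\gtrsim h_0$ by \eqref{hfacts} and monotonicity. Therefore
\[
y(u)-y_0\le-c\frac{h_0}{y_0}(u-u_0)+\lambda\big(\sqrt{u-u_0}+\gamma^{-2}\big)\le-\frac c2\,\frac{h_0}{y_0}(u-u_0)+\lambda^{-4}y_0 .
\]
So the path can leave this band only at the bottom, and it stays there for a time at most $Cy_0^2/h_0$. At the exit $h\ge h_0$, and we repeat the argument with $y_j=2^{-j}y_0$. This proves the bounds on $y$, $h$ and $u_1-u_0$.

On the $j$-th stage, $\int q\,du$ equals the decrease of $y$ plus the increment of the noise, so it is at most $Cy_j$. There are at most $C\lambda$ stages, and $y_j\ge\lambda^3$. Hence
\[
\int_{u_0}^{u_1}\frac h{y^2}\,du\lesssim\lambda,\qquad \int_{u_0}^{u_1}\frac{\lambda^3h}{y^3}\,du\lesssim1 .
\]
The second integral bounds the horizontal displacement caused by chemotaxis. The shear contributes at most $Cy_0^3/h_0$, and the noise at most $\lambda^2+u_1-u_0$. This gives \eqref{fallest}. Under the additional assumptions, Lemma \ref{cone} yields
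\[
|b-\tilde b|^2\lesssim\lambda^{12}\Big(\frac{h^2x^2}{y^8}+\frac{h^2}{y^6}\Big)\lesssim\lambda^{12}\frac h{y^2}\Big(\frac1h+\frac h{y^4}\Big)\lesssim\lambda^{-6}\frac h{y^2},
\]
and \eqref{cost} follows.
\end{proof}

\subsection{The lower bound for the captured area}

We first show that the upstream edge of the plume is not depleted of cells.

\begin{lemma}\label{density}
If $t\ge1$, $x\le-\lambda$ and $y\ge2K\sqrt t$ with $K$ large, then $\rho(z,t)\ge\frac12\big(1+\sqrt{H(z,t)}\big)^{-C}$.
\end{lemma}

\begin{proof}
By the Feynman--Kac formula,
\[
\rho(z,t)=E\exp\Big(-\int_0^t\nabla\cdot b(Z^*_u,t-u)\,du\Big),
\]
where $Z^*$ starts at $z$ and has the reversed drift $-(y,0)-b(\cdot,t-u)$. Stop $Z^*$ when it leaves the quadrant $\{x\le-1,\ y\ge K\sqrt t\}$. There, by Lemma \ref{quad}, its vertical drift is nonnegative and its horizontal drift is at most $-1$. So with probability at least $3/4$ it is not stopped before time $t$.

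In the quadrant $\nabla\cdot b=\Delta H\ge0$. The space-time generator $\mathcal R=-\pd_t-y\pd_x-\nabla H\cdot\nabla+\nu\Delta$ of $Z^*$ satisfies
\[
\mathcal RH=-(1-\nu)\Delta H-|\nabla H|^2\le-|\nabla H|^2 .
\]
The function $F(H)=\log(1+\sqrt H)$ has $F'>0$ and $F'-\nu F''\gtrsim1/H$. Hence, by Lemma \ref{quad},
\[
\mathcal RF(H)\le-c|\nabla H|^2/H\le-c'\Delta H .
\]
Since $F\ge0$, the expectation of $\int\Delta H\,du$ along the stopped path is at most $CF(H(z,t))$. With probability at least $1/2$, the path is not stopped and this integral is at most $4CF(H(z,t))$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:area}]
Let $\lambda^{20}\le t\le\gamma\lambda^{-21}$ in shear units. We will show that the paths which visit the disk $\bar B_R$ (rescaled) during $[t,2t]$ have measure $\succeq\sqrt t\,\min\{\gamma^{1/2},t^{3/2}\}\sim t\Lambda(t)$. Set
\[
W=\lambda^{-12}\min\{\gamma^{1/2},t^{3/2}\}\ge\lambda^{18},\qquad Y=\lambda^3W^{1/3},\qquad\text{so that}\quad Y^2=\lambda^{-2}\min\{\gamma^{1/3},t\},
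\]
\[
I=\{y>0:\ h_*\le h(y,t)\le2h_*\},\qquad J=[-\lambda^{-8}t^{3/2},-W/2]\times I .
\]
Since $\gamma/t\ge\lambda h_*$, we have $2K\sqrt t\le y\le\lambda\sqrt t$ on $I$. By \eqref{hfacts}, $|I|\gtrsim\sqrt t/\lambda^2$. Also $J\times\{t\}\subset\cC$, so Lemmas \ref{cone} and \ref{density} give $\rho(\cdot,t)\succeq1$ on $J$.

Start the comparison process at time $t$ from a point of $J$, with good noise on $[t,2t]$. Let $g$ be the first time at which $y^3/h\le W$. At height $Y$ we have $y^3/h\sim Y^5/\gamma\ll W$, so $y\ge Y$ on $[t,g]$. By Lemma \ref{fall}, $h\gtrsim h_*$ on this interval, $g-t\ll t$, and
\[
-C\lambda^2\le x(g)-x(t)\le C\lambda^2+C\lambda^3t^{3/2}/h_* .
\]
The increment $x(g)-x(t)$ does not depend on $x(t)$. Hence for each $y\in I$ and each good noise, there is an interval of starting values $x(t)$ of length $W$, allowed by $J$, for which $x(g)\in[-2W,-W]$. For these paths, \eqref{fallest} applied from a time $u<g$ gives $|x(u)|\lesssim W+y^3/h\lesssim y^3/h$. So they stay in $\cC$ and satisfy \eqref{cost}.

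Let $E$ be the event that $g\le5t/4$, that $\int_t^g|b-\tilde b|^2du\le\lambda^{-3}$, and that at time $g$ we have $|x|\le2W$, $y\ge Y$ and $h\ge\lambda^{10}$. We have shown that the probability of $E$ for the comparison process, integrated over the starting points in $J$, is at least $|I|W/2$. By Lemma \ref{girs}, the corresponding integral for $Z$ is at least
\[
|I|W/6-|J|e^{-c\lambda^3}\gtrsim|I|W .
\]

Now continue a path of $Z$ in $E$ from time $g$, with good noise. As long as $y\ge Y$, Lemma \ref{fall} gives $|x|\lesssim W=\lambda^{-9}Y^3$, so the path remains in $\cC$. It reaches $y=Y$ before time $3t/2$, at a point with $\ell\le2Y$. By the choice of $Y$, Lemma \ref{capture} applies, and the path reaches the disk before time $2t$ with probability at least $1/2$. The measure of all such paths is $\succeq|I|W$, as claimed.

We return to the original units. The assumptions $t\ge2\gamma t_*$ and $At\le\gamma$ give $1/A\ge2t_*$, so the visits just constructed occur after time $t_*$. This proves the lower bound for $2\lambda^{20}\le At\le2\gamma\lambda^{-21}$. For larger $At\le\gamma$ it follows because $\cA^-$ is nondecreasing. For smaller $At$, apply Lemma \ref{still} at the time $\min\{t,1/A\}$.
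\end{proof}

\subsection{The upper bound for the captured area}

We now redefine
\[
W=\lambda\gamma^{1/2},\qquad Y=\lambda^3W^{1/3},\qquad \cB=\{|x|\le W,\ |y|\le Y\},
\]
and let $\zeta$ be the first time at which $Z\in\cB$. The box $\cB$ contains the rescaled disk $\bar B_R$. The next lemma says that only a small fraction of the cells near the plume get into $\cB$.

\begin{lemma}\label{window}
Let $t\ge\lambda^{40}\gamma^{1/3}$, $L=\min\{t/2,\gamma\}$ and $\cO=\{\ell\le\min(\lambda^2\sqrt L,\sqrt\gamma)\}$. Let $\sigma$ be the first time in $[t-L,\infty)$ at which $Z\in\cO$, and let $\mu=\PP(\sigma\le\min\{\zeta,t+L\})$. Then
\[
\PP(t\le\zeta\le t+L)\preceq\mu\,\gamma^{1/2}L^{-3/2}.
\]
\end{lemma}

\begin{proof}
Consider a path with $t\le\zeta\le t+L$. Then $\sigma\le\zeta$. By the strong Markov property, after discarding a set of measure $\mu e^{-c\lambda^2}$ we may assume that the noise is good on $[\sigma,\sigma+2L]$. We follow the path backwards from time $\zeta$. In each of Steps 1--3, the estimates show that it remains in the interior of $\cO$, at times larger than $t-L$. So we never go back as far as $\sigma$, and the noise is good throughout.

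\smallskip
\emph{Step 1: the path comes from above or below.} We claim that there is a time $t_1\in[\zeta-C\lambda^3,\zeta]$ at which $|y|=Y$ and $|x|\le2W$. If $|y(\zeta)|<Y$, we may assume by symmetry that $x(\zeta)=W$. Let $t_1$ be the smallest time such that the path stays in $\Pi=[W,2W]\times[-Y,Y]$ on $[t_1,\zeta]$. In $\Pi$, Lemma \ref{gen} gives
\[
|\pd_xH|\lesssim\gamma W^{-5/3}=\lambda^{-2}W^{1/3},\qquad \pd_yH\gtrsim\gamma/Y^3\ge\gamma^{1/3}\quad\text{when }y\le c_1W^{1/3}.
\]
With good noise, $y$ therefore reaches $c_1W^{1/3}$ within unit time, and after that stays above $c_1W^{1/3}/2$. From then on the horizontal drift is at least $cW^{1/3}$. Hence
\[
0\ge x(\zeta)-x(t_1)\ge cW^{1/3}(\zeta-t_1)-CY .
\]
It follows that $\zeta-t_1\lesssim\lambda^3$ and $x(t_1)\le W+CY<2W$. Since $Z_{t_1}\notin\cB$, the path must have entered $\Pi$ through $|y|=Y$. This proves the claim. By symmetry, we assume that $y(t_1)=Y$.

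\smallskip
\emph{Step 2: back to the edge of the plume.} At time $t_1$ the path is in the interior of $\cC$, and $h\sim\gamma/Y^2>h_*$. Let $t_0$ be the smallest time such that the path is in $\cC$ and $h\ge h_*$ on $[t_0,t_1]$. On this interval $y^2\lesssim\min\{\lambda^2L,\gamma/h_*\}$. Apply Lemma \ref{fall} on $[u,t_1]$, for $u\in[t_0,t_1]$. At time $u$ we obtain
\begin{equation}\label{back}
y\ge Y/1.1,\qquad |x|\lesssim W+y^3/h,\qquad t_1-u\lesssim\lambda^2L/h_* .
\end{equation}
In particular $|x|\lesssim\lambda^{-9}y^3$, so the path does not touch $\pd\cC$. Thus $h=h_*$ at time $t_0$. Let $y_0=y(t_0)$. Either $y_0^2\ge t_0\ge L$, or $h_*\sim\gamma/y_0^2$. In both cases $y_0^2\gtrsim L/h_*$.

\smallskip
\emph{Step 3: back to a deterministic time.} Let $d=L/h_*^4\lesssim y_0^2/h_*^3$ and $u_k=t-L+kd$. Choose $k$ with $u_{k+1}\le t_0<u_{k+2}$. Go back from $t_0$ to $u_k$. As long as the path is in $\cC$ with $h\sim h_*$, its vertical displacement is at most
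\[
Ch_*d/y_0+2\lambda\sqrt d\ll\lambda^{-3}y_0,
\]
and its horizontal displacement is at most $C(\lambda^2+y_0^3/h_*)$. By \eqref{hfacts} and continuity, on all of $[u_k,t_0]$ the path is in $\cC$, $h\sim h_*$, and the bound on $|x|$ in \eqref{back} holds. By Lemma \ref{cone},
\begin{equation}\label{cost2}
\int_{u_k}^{t_0}\big(|b|^2+|\tilde b|^2\big)du\lesssim h_*^2d/y_0^2\lesssim1/h_* .
\end{equation}

\smallskip
\emph{Step 4: comparison.} Let $\tilde b_k$ equal $0$ on $[u_k,u_{k+1}]$ and $\tilde b$ afterwards. Let $g$ be the first time in $[u_{k+1},\infty)$ at which $|y|^3/h\le W$. Since $Y^5/\gamma\ll W$, we have $g\le t_1$, and $|x(g)|\lesssim W$ by \eqref{back}. If $g>t_0$, then \eqref{cost} applies on $[t_0,g]$. Together with \eqref{cost2}, this shows that $Z_{u_k}\in\cO$, that $u_k\le\zeta$, and that the path belongs to the event
\[
E_k=\Big\{g\le t+L,\quad |x(g)|\le CW,\quad \int_{u_k}^g|b-\tilde b_k|^2du\le\lambda^{-3}\Big\}.
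\]

Now start the process with chemotactic drift $\tilde b_k$ from any point at time $u_k$. Conditionally on $y(u_{k+1})$, the variable $x(u_{k+1})$ is Gaussian with variance at least $\nu d^3/6$. The time $g$ and the increment $x(g)-x(u_{k+1})$ depend only on $y(u_{k+1})$ and on the later noise. So for this process $E_k$ has probability at most $CWd^{-3/2}$. By Lemma \ref{girs}, the conditional probability of $E_k$ for $Z$, given the path up to time $u_k$, is at most $CWd^{-3/2}+e^{-c\lambda^3}$.

Finally, $\PP(Z_{u_k}\in\cO,\ u_k\le\zeta)\le\mu$, and there are at most $2h_*^4$ values of $k$. Since $Wd^{-3/2}\approx\gamma^{1/2}L^{-3/2}\ge1/\gamma$, the terms $e^{-c\lambda^2}$ and $e^{-c\lambda^3}$ are negligible, and the lemma follows.
\end{proof}

For $t\le2\gamma$, Lemma \ref{crude} gives $\mu\preceq L^2$. At later times we must rule out the possibility that cells linger near the plume and try again and again.

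\begin{lemma}\label{long}
Let $\mu_j$ be the number $\mu$ of Lemma \ref{window} for $t=j\gamma$. Then $\sum_{2\le j\le T/\gamma}\mu_j\lesssim\gamma T$.
\end{lemma}

\begin{proof}
Here $L=\gamma$ and $\cO=\{\ell\le\sqrt\gamma\}$. We may assume that $T\ge2\gamma$.

\smallskip
\emph{Step 1: transience.} Let $\cL_0=y\pd_x+\nu\Delta$. The density of the transition from $z$ to the origin for $\cL_0$ is $p_s(z)=(4\pi\nu s\omega_s)^{-1}e^{-Q_s(x,-y)/\nu}$, and $\pd_sp_s=\cL_0p_s$. Put $U=\int_0^\infty s^{1/2}p_s\,ds$. For $\ell\ge1$,
\[
U\sim\ell^{-1},\qquad |\nabla U|\lesssim\ell^{-2},\qquad \cL_0U=-\frac12\int_0^\infty s^{-1/2}p_s\,ds\le-c\ell^{-3}.
\]
Since $|\nabla H|\lesssim\gamma\ell^{-3}$, we get $\cL U\le-\frac c2\ell^{-3}$ for $\ell\ge K\sqrt\gamma$, if $K$ is large. So there is $K_1$ such that a path with $\ell\ge K_1\sqrt\gamma$ never returns to $\cO$ with probability at least $1/2$.

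\smallskip
\emph{Step 2: the number of visitors.} The same computation applies to the reversed process $Z^*$ and the function $U(x,-y)$. If $Z^*$ is stopped at $\ell=K\sqrt\gamma$, it gives $E\int\ell^{-3}du\lesssim1/(K\sqrt\gamma)$. Since $|\Delta H|\lesssim\gamma\ell^{-4}$, we get $E\int|\Delta H|\,du\le1/2$ from every starting point, if $K$ is large. Khas'minskii's lemma \cite{Kh} states that such a uniform bound implies $E\exp\int|\Delta H|\,du\le2$. By the Feynman--Kac formula, the paths that have not yet visited $\{\ell\le K\sqrt\gamma\}$ have density at most $2$.

A path that reaches $\ell=2K\sqrt\gamma$ from outside for the first time then spends time $c\gamma$ in the shell $K\sqrt\gamma<\ell<4K\sqrt\gamma$, with probability at least $1/2$. The disk $\{\ell\le4K\sqrt\gamma\}$ has area $C\gamma^2$. Hence the paths that visit $\cO$ by time $T+\gamma$ have measure at most $C\gamma^2+C\gamma^{-1}T\gamma^2\lesssim\gamma T$.

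\smallskip
\emph{Step 3: the inner region is left quickly.} Consider the region $\{\ell\le c_2\sqrt\gamma\}\setminus\cB$, at times larger than $\gamma$, where $c_2$ will be small. Let $D=\gamma/H$. By Lemma \ref{gen}(a) and the equation for $H$,
\[
D\sim\ell^2,\quad |\pd_yD|\lesssim\ell,\quad |\pd_xD|\lesssim\ell^{-1},\quad (\pd_t+\cL)D=-\gamma|\nabla H|^2/H^2+O(1).
\]
For a large constant $M$, let $V=(M^3x^2+D^3)^{1/3}-2D$. As a function of $x$ and $D$, it satisfies $-2\le V_D\le-1$, $|V_{DD}|\lesssim1/D$ and $|V_x|\lesssim M^{3/2}/\ell$. Moreover $|V_{xx}|+|V_{xD}\pd_xD|\le C_M\ell^{-4}$. Since $\gamma\ell^{-6}\le\lambda^{-2}$ outside $\cB$, for large $\gamma$ we obtain
\[
(\pd_t+\cL)V\ge yV_x+\gamma|\nabla H|^2/H^2-C,
\]
with $C$ independent of $M$. On the crest, by which we mean the set where $xy>0$, $|y|>c_1\ell$ and $|x|>c_1|y|\omega_{y^2}$, we have $yV_x\gtrsim M$. Off the crest, Lemma \ref{gen}(c),(d) and their reflections give $\gamma|\nabla H|^2/H^2\gtrsim\gamma/\ell^2\ge c_2^{-2}$, while $yV_x\ge-CM^{3/2}$. Choosing $M$ large and then $c_2$ small, we get $(\pd_t+\cL)V\ge1$. As $|V|\lesssim\gamma$, the expected exit time from the region is at most $C\gamma$.

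\smallskip
\emph{Step 4: conclusion.} Suppose that $\ell(Z)=r\ge c_2\sqrt\gamma$. While $\ell\ge r/2$, we have $|b|\lesssim1/r$. Let $c$ be small. With probability bounded below, the noise increases $|y|$ by $3r$ within time $cr^2$, without first lowering it by more than $r/8$, and the horizontal noise stays below $r$. During this time $|x|^{1/3}$ changes by less than $r/8$. So $\ell$ doubles within time $r^2$ with probability bounded below.

Combining this with Steps 1 and 3, we see the following. From any point of $\cO$ at a time larger than $\gamma$, with probability at least $c$ the path either hits $\cB$ or leaves $\cO$ for good within time $C\gamma$. By the strong Markov property, a path that visits $\cO$ does so before time $\zeta$ in a bounded expected number of the intervals $[(j-1)\gamma,(j+1)\gamma]$. The lemma now follows from Step 2.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:area}]
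If $At\le\lambda^{40}\gamma^{1/3}$, the bound follows from Lemma \ref{crude}. Otherwise let $T=At$, and pass to shear units. We must show that $\PP(\zeta\le T)\preceq T\Lambda(T)$.

By Lemma \ref{crude}, $\PP(\zeta\le\lambda^{40}\gamma^{1/3})\preceq\gamma^{2/3}$. Cover the later times up to $\min\{T,2\gamma\}$ by intervals $[s,3s/2]$. By Lemmas \ref{window} and \ref{crude}, each contributes $\preceq s^2\gamma^{1/2}s^{-3/2}=(\gamma s)^{1/2}$, and these terms grow geometrically. By Lemmas \ref{window} and \ref{long}, the intervals $[j\gamma,(j+1)\gamma]$ with $j\ge2$ together contribute $\preceq\gamma T\cdot\gamma^{-1}=T$. The total is $\preceq(\gamma T)^{1/2}+T\sim T\Lambda(T)$.
\end{proof}

\section{Harnack's inequality and reaction in $B_1$}\label{sec:react}

We return to the original units. First we check that captured cells stay close to the target.

\begin{lemma}\label{stay}
Let $A\le\gamma/\tau_0$ and $\tau_0/\gamma\le T_1\le\gamma\tau_0$. There is $K\ge1$ such that a path which is in $\bar B_R$ at a time $t_0\ge t_*$ spends expected time at least $T_1/2$ in $B_{K/v_0}$ during $[t_0,t_0+T_1]$.
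\end{lemma}

\begin{proof}
Let $r=|z|\le\tau_0^{1/3}$ and $t\ge t_*$. Then $Ar^2\le1$, $\ell\sim r$ and $\ell^2\le2t$. For $r\ge C$, Lemma \ref{gen} gives $-z\cdot\nabla H\gtrsim\gamma$ and $|\nabla H|\lesssim\gamma/r$. Hence $-z\cdot b\gtrsim\min\{\gamma,v_0r\}$ there, and
\[
\cL r^6=6r^4(6\nu+Axy+z\cdot b)\le Cv_0^{-4}-r^4 .
\]
Stop the path at time $t_0+T_1$ or when $r=\tau_0^{1/3}$. By \eqref{weak}, $R^6\lesssim v_0^{-4}T_1$. So the expectations of the final value of $r^6$ and of $\int r^4du$ are both at most $Cv_0^{-4}T_1$. The path therefore reaches $r=\tau_0^{1/3}$ with probability at most $Cv_0^{-4}\gamma/\tau_0\le1/4$. Before it is stopped, it spends expected time at most $CT_1/K^4\le T_1/4$ outside $B_{K/v_0}$.
\end{proof}

We use the parabolic Harnack inequality in the following form \cite{AS}. If $f\ge0$ solves $\pd_tf=\nu\Delta f-\nabla\cdot(f\mathbf v)$ in $B_{2K}\times(-1,2)$ with $|\mathbf v|\le2$, then $\sup_{B_K}f(\cdot,0)\le C(K,\nu)\inf_{B_K}f(\cdot,1)$. In $B_{2K/v_0}$, the total drift in the equation for $\rho$ is at most $2v_0$. Rescaling by $v_0$, we obtain for $t\ge v_0^{-2}$
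\begin{equation}\label{harn}
\sup_{B_1}\rho(\cdot,t)\lesssim v_0^2\int_{B_{1/v_0}}\rho(z,t+v_0^{-2})\,dz,\qquad
\inf_{B_1}\rho(\cdot,t+v_0^{-2})\gtrsim v_0^2\int_{B_{K/v_0}}\rho(z,t)\,dz .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $T$ be the right side of \eqref{law} if $\alpha\le\gamma$, and let $T=\tau_0$ if $\alpha\ge\gamma$. Checking each of the four cases, we find that
\begin{equation}\label{balance}
T^2\Lambda(AT)\sim\tau_0^2,\qquad \gamma^{-1/6}\tau_0\le T\le\tau_0,\qquad AT\le\alpha .
\end{equation}
By \eqref{weak}, $T\ge2\gamma t_*$, so Theorem \ref{thm:area} applies at time $T$.

We begin with the lower bound. Let $t\le\min\{\tau,T/2\}$. The mass of $\rho$ in $B_{1/v_0}$ is at most $\cA^+(T)$ at all times up to $T$. We use this bound directly up to time $v_0^{-2}$, and together with \eqref{harn} afterwards. By \eqref{sandwich}, the mass of the target consumed by time $t$ is at most
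\[
\epsilon\theta\bar\rho\int_0^t\!\!\int_{B_1}\rho\,dz\,du\lesssim\epsilon\theta\bar\rho\,(v_0^{-2}+v_0^2t)\,\cA^+(T)\preceq\theta\,\frac{v_0^{-4}+t}T,
\]
where we used Theorem \ref{thm:area} and \eqref{balance}. At the half-time the consumed mass is at least $\theta/2$. Since $v_0^{-4}\le T/\gamma$, it follows that $\tau\succeq T$.

For the upper bound, let $\alpha\le\gamma$ and $T_1=\lambda^mT$, where $m$ is a large constant. Suppose that $\tau\ge T_2:=T+T_1+v_0^{-2}$. Apply Lemma \ref{stay} to each path counted in $\cA^-(T)$, at its first visit to $\bar B_R$ after time $t_*$. This gives
\[
\int_{t_*}^{T+T_1}\!\!\int_{B_{K/v_0}}\rho\,dz\,du\ge\frac12T_1\cA^-(T).
\]
By \eqref{weak}, $\epsilon\theta T_2\le1$. So \eqref{sandwich}, \eqref{harn}, Theorem \ref{thm:area} and \eqref{balance} show that for every $z\in B_1$,
\[
\epsilon\int_0^{T_2}\rho_1(z,u)\,du\gtrsim\epsilon\bar\rho v_0^2\,T_1\cA^-(T)\succeq\frac{T_1}T=\lambda^m .
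\]
The implied power of $\lambda$ does not depend on $m$. If $m$ is large enough, the left side is therefore at least $1$. Then $\rho_2(\cdot,T_2)\le e^{-1}\rho_2(\cdot,0)$, which contradicts $\tau\ge T_2$. Hence $\tau\le T_2\preceq T$.
\end{proof}

\end{document}
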